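\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}

\title{On Fully Bubbling Solutions of the $SU(n+1)$ Toda System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed surface $(M,g)$ of area one, the $SU(n+1)$ Toda system is
\[
\Delta_g u_i+\sum_{j=1}^nK_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad i=1,\dots,n,
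\]
where $K$ is the Cartan matrix. A sequence of solutions is fully bubbling if all components converge, after one common rescaling, to an entire solution of the Toda system. Lin, Wei and Zhao found necessary conditions for such sequences, but their existence for general coefficients has been an open problem. We construct them for every $n$, on any surface and without symmetry. For $n=2$, when the two numbers $\Delta_g\log h_j(p)+8\pi-2K_g(p)$ have the same sign, our criterion is sharp. Full bubbling at $p$ requires the known gradient conditions and
\[
4\,|\partial_z^2\log(h_1/h_2)(p)|<|\Delta_g\log(h_1h_2)(p)+16\pi-4K_g(p)|,
\]
and these conditions are sufficient up to countably many values of one parameter. The proof is a perturbation from the entire solutions in which their scaling parameters are left free.
\end{abstract}

\section{Introduction}

\subsection{Background}

Toda systems describe holomorphic curves in projective space, and they are the limiting equations of non-Abelian Chern--Simons theory. Let $(M,g)$ be a closed oriented surface of area one with Gauss curvature $K_g$. Let $h_1,\dots,h_n$ be smooth positive functions. Let $K_{ii}=2$, $K_{i,i\pm1}=-1$, and $K_{ij}=0$ otherwise. We consider
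\begin{equation}\label{toda}
\Delta_gu_i+\sum_{j=1}^nK_{ij}(\nu_j-\rho_j)=0\ \text{ on }M,\qquad
\nu_j=\rho_j\frac{h_je^{u_j}}{\int_Mh_je^{u_j}},
\end{equation}
with parameters $\rho_j>0$. The blow-up profiles that involve all components solve
\begin{equation}\label{entire}
\Delta w_i+\sum_{j=1}^nK_{ij}e^{w_j}=0\ \text{ in }\C,\qquad \int_\C e^{w_i}<\infty .
\end{equation}
Every solution of \eqref{entire} satisfies
\[
\int_\C e^{w_j}=4\pi m_j,\quad m_j=j(n+1-j),\qquad e^{w_j}\sim4\beta_j|z|^{-4}\ \text{ at infinity}.
\]
We call $\beta=(\beta_1,\dots,\beta_n)\in(0,\infty)^n$ its \emph{scaling parameters}.

Fix $p\in M$ and a complex coordinate $x$ centred at $p$, with $g=J|dx|^2$ and $J(0)=1$. A sequence of solutions $(\rho^k,u^k)$ is \emph{fully bubbling at $p$} if there are $\xi_k\to0$, $\ve_k\to0$ and a solution $w$ of \eqref{entire} such that, for all $j$,
\begin{equation}\label{full}
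\rho_j^k\to4\pi m_j,\qquad \ve_k^2\,\nu_j^k(\xi_k+\ve_kz)\to e^{w_j(z)}\ \text{ locally uniformly in }\C.
\end{equation}

Let $G$ be the Green function of $-\Delta_g$ with mean zero. Put
\[
R(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|,\qquad f_j(x)=\log(h_jJ)(x)+8\pi R(x,0),
\]
and, with $\partial_z$ denoting the complex derivative in this coordinate,
\[
\gamma_j=\partial_z^2f_j(0),\qquad
\delta_j=\tfrac14\Delta f_j(0)=\tfrac14\big(\Delta_g\log h_j(p)+8\pi-2K_g(p)\big).
\]
The quadratic Taylor term of $f_j$ is $\cQ_j(z)=\re(\gamma_jz^2)+\delta_j|z|^2$. We write $\cR$ for the symmetric bilinear form $D_xD_yR(0,0)$ on $\R^2=\C$.

\subsection{Previous Results}

For $n=1$, bubbling solutions are well understood; see \cite{BP,CL}.

\medskip\noindent
{\bf Theorem A} (\cite{CL}) Let $n=1$. If $p$ is a nondegenerate critical point of $\log(h_1J)(x)+4\pi R(x,x)$ and $\delta_1\ne0$, then some sequence of solutions blows up exactly at $p$.

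\medskip
For systems, the study of fully bubbling sequences began with Jost, Lin and Wang \cite{JLW}. Lin, Wei and Zhao \cite{LWZ} obtained sharp estimates for $n=2$, and Lin, Wei and Zhang \cite{LWZh} extended them to all $n$. In our notation they found the following constraints.

\medskip\noindent
{\bf Theorem B} (\cite{LWZ,LWZh}) If a sequence is fully bubbling at $p$, then
\begin{equation}\label{grad}
\nabla f_1(0)=\dots=\nabla f_n(0)=0 .
\end{equation}
For $n=2$ one also has the ``$\partial_z^2$ condition'' $\gamma_1-\gamma_2=T_1\delta_1+T_2\delta_2$, with coefficients $T_1,T_2$ that depend on the limiting profile.

\medskip
The converse question is whether these constraints can be met by actual solutions. If all $h_j$ coincide, the ansatz $\nu_j=m_j\nu$ reduces \eqref{toda} to one equation, and Theorem A gives special examples. The constructions in \cite{AW,DPR1,DPR2,MPW,HZ} concern partial or asymmetric blow-up, where the building blocks are scalar Liouville bubbles. The recent paper \cite{HZ} describes the full blow-up case as largely unresolved. A preprint of Lin and Yan on the $SU(3)$ system on a flat torus is cited in the literature. We have not seen it, and we claim no priority for examples in that setting.

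\subsection{Main Results}

We say that $(p,\beta)$ is \emph{realized} if \eqref{toda} has a solution $(\rho^\ve,u^\ve)$ for every small $\ve>0$, with the following two properties. First,
\begin{equation}\label{rho}
\rho^\ve_j=4\pi m_j+8\pi\beta_j\delta_j\,\ve^2|\log\ve|+O(\ve^2).
\end{equation}
Second, every sequence $\ve_k\to0$ has a subsequence along which \eqref{full} holds with $\xi_k=0$ and with a profile whose scaling parameters are $\beta$.

We work under one of three assumptions.
\begin{description}
\item[Assumption (i):] The $\delta_j$ have the same sign, and $|\delta_j|-|\gamma_j|>8\pi m_j\|\cR\|$ for all $j$.
\item[Assumption (ii):] The $\delta_j$ have the same sign, and there is $\gamma\in\C$ with $|\gamma_j-\gamma|<|\delta_j|$ for all $j$.
\item[Assumption (iii):] $n=2$ and $|\gamma_1-\gamma_2|<\max\{|\delta_1|,|\delta_2|\}$.
\end{description}
Fix a smooth function $\psi$ equal to $|x|^2$ near $p$, and put $h_j^t=h_je^{t\psi}$. This replaces $\delta_j$ by $\delta_j+t$, and it changes neither \eqref{grad} nor $\gamma_j$.

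\begin{theorem}\label{main}
Let $n\ge2$ and assume \eqref{grad}.

(a) Under Assumption (i), $(p,\beta)$ is realized for every $\beta\in(0,\infty)^n$.

(b) Under Assumption (ii), for every $\beta\in(0,\infty)^n$ there is $t_0>0$ such that $(p,\beta)$ is realized for the coefficients $h_j^t$, for all $t\in(-t_0,t_0)$ outside a countable set.

(c) Under Assumption (iii), the conclusion of (b) holds for a suitable $\beta$.
\end{theorem}

In the other direction, the $\partial_z^2$ condition forces an inequality in which the profile no longer appears.

\begin{theorem}\label{nec}
Let $n=2$ and $(\delta_1,\delta_2)\ne(0,0)$. If a sequence is fully bubbling at $p$, then \eqref{grad} holds and
$|\gamma_1-\gamma_2|<|\delta_1|+|\delta_2|$.
\end{theorem}

Two open discs meet exactly when the distance between their centres is less than the sum of their radii. So the two theorems give the following.

\begin{corollary}\label{cor}
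Let $n=2$, $\delta_1\delta_2\ge0$ and $\delta_1+\delta_2\ne0$. Then \eqref{grad} and
\[
4\,|\partial_z^2\log(h_1/h_2)(p)|<|\Delta_g\log(h_1h_2)(p)+16\pi-4K_g(p)|
\]
are necessary for full bubbling at $p$. If they hold, full bubbling at $p$ occurs for the coefficients $h^t_j$, for all small $t$ outside a countable set.
\end{corollary}

\begin{remark}\rm
On the round sphere, a stereographic coordinate gives $\cR=0$ and $f_j=\log h_j+\text{const}$. Part (a) then applies at every common nondegenerate local maximum, or minimum, of $h_1,\dots,h_n$. On any surface, if the $h_j$ coincide, Assumption (ii) only says $\delta_1\neq0$. The scalar ansatz forces $\beta$ to be proportional to $(m_1,\dots,m_n)$, whereas (b) allows every $\beta$.
\end{remark}

\begin{remark}\rm
The exceptional values of $t$ take the place of the nondegeneracy hypothesis in Theorem A. We treat one blow-up point only. We do not claim that Assumption (ii) is necessary for $n\ge3$. For $n=2$ and $\delta_1\delta_2<0$, the range $\max|\delta_j|\le|\gamma_1-\gamma_2|<|\delta_1|+|\delta_2|$ is not decided here.
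\end{remark}

\subsection{Sketch of the Proof}

The basic idea is taken from the work of Ao, Lin and Wei \cite{ALW,ALW2} on non-topological Chern--Simons vortices, which extends a method of Chae and Imanuvilov \cite{CI}. They treat a rescaled system as a perturbation of an entire Toda system. Since the decay rates are not prescribed, the scaling parameters impose no solvability condition. These parameters can then be chosen to make the remaining finite-dimensional problem solvable.

In our problem the masses $\rho_j$ play the role of the decay rates. The entire solutions depend on $\beta$ and on $n(n+1)$ further real parameters $\ba$. For fixed $\beta$, the reduced problem has the form
\[
\nabla\Psi(\ba)+o(1)=0,
\]
where $\Psi$ is defined in \eqref{Psi}. In \cite{ALW2} the reduced problem is solved near the radial solution. This is not possible here, because $\gamma_1\neq\gamma_2$ forces $\ba$ to be of order one. We therefore study $\Psi$ globally.

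Under Assumption (i), a scaling identity shows that $\nabla\Psi$ has degree one on large balls. Under Assumption (ii) the same holds on the subspace of even profiles, and a parity argument passes to the whole space. Under Assumption (iii) we take the ratio of the two scaling parameters to be large, as is done in \cite{ALW2}. For $n=2$ we also write $\Psi$ as an average over random quadratic polynomials. This is the source of the sharp constant in Theorem \ref{nec}.

Section \ref{s2} contains the preliminaries and Section \ref{s3} the reduction. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three parts of Theorem \ref{main}. Section \ref{s7} proves Theorem \ref{nec}, without using Theorem B.

\section{Preliminaries}\label{s2}

Throughout, $\jz=1+|z|$ and $\Gamma f=-\frac1{2\pi}\log|\cdot|*f$. Products and exponentials of vectors are taken componentwise. We use $\sum_jK_{ij}m_j=2$.

\subsection{Functional Formulation of the Problem}

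System \eqref{toda} is equivalent to
\begin{equation}\label{green}
\log\nu_i=\log h_i+\sum_jK_{ij}\int_MG(\cdot,y)\nu_j(y)\,dV_g(y)+\text{const}_i .
\end{equation}
By elliptic regularity, any bounded positive solution of \eqref{green} gives a smooth solution of \eqref{toda} with $\rho_j=\int_M\nu_j$.

Since \eqref{green} is an integral equation, we may cut $M$ open. Let the coordinate $x$ be defined on $B_{2r_0}$. Triangulate the complement of $B_{r_0}$ in $M$, and map the closed triangles diffeomorphically onto disjoint compact subsets of $\C\setminus B_{2r_0}$. Up to a null set, this identifies $M$ with a bounded open set $D\supset B_{r_0}$. The area density $J$ is bounded above and below on $D$. Define $R$ on $D\times D$ by the same formula as before. For $|\xi|<r_0/4$ put
\[
S(x,y)=R(x,y)-R(x,\xi)-R(\xi,y)+R(\xi,\xi).
\]
The function $R$ is smooth near $(0,0)$, and $R,\nabla_xR$ are bounded on $B_{r_0/2}\times D$. Its other singularities are logarithmic. Hence
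\begin{equation}\label{S}
|S(x,y)|\le C|x-\xi||y-\xi|\ \text{ if $x$ or $y$ is in }B_{r_0/2},\qquad \int_D|S(x,y)|\,dy\le C.
\end{equation}

Let $x=\xi+\ve z$ and $D_\ve=(D-\xi)/\ve$. For $z\in D_\ve$ define
\[
\mu_j(z)=\ve^2(\nu_jJ)(x),\qquad
b_j(z)=\frac{(h_jJ)(x)\,e^{8\pi R(x,\xi)}}{(h_jJ)(\xi)\,e^{8\pi R(\xi,\xi)}},
\]
\begin{equation}\label{r}
r_j(z)=\int S(x,\xi+\ve z')\mu_j(z')\,dz'+(\rho_j-4\pi m_j)\big(R(x,\xi)-R(\xi,\xi)\big),
\end{equation}
where $\rho_j=\int\mu_j$. Extend $\mu,b,r$ by zero outside $D_\ve$. Then \eqref{green} becomes
\begin{equation}\label{mu}
\log\mu=\log b+\kappa+K\Gamma\mu+Kr\quad\text{in }D_\ve,
\end{equation}
for some constant vector $\kappa\in\R^n$.

\subsection{First Approximate Solution}

Given $\beta$, put $\lambda_n=1$ and $\lambda_{n-j}=\beta_j\lambda_{n-j+1}/j^2$. Given $\ba=(a_{kl})_{0\le l<k\le n}\in\C^{n(n+1)/2}$, put
\[
p_k(z)=z^k+\sum_{l<k}a_{kl}z^l,\qquad k=0,\dots,n.
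\]
We call $k-l$ the \emph{height} of $a_{kl}$. We regard $\ba$ as a point of $\R^N$, $N=n(n+1)$, and write $\partial_\alpha$ for the real partial derivatives.

For $I\subset\{0,\dots,n\}$ let $P_I$ be the Wronskian of $(p_k)_{k\in I}$, and let $\lambda_I=\prod_{k\in I}\lambda_k$. Set $\tau_0=1$ and
\begin{equation}\label{w}
\tau_j=\sum_{|I|=j}\lambda_I|P_I|^2,\qquad e^{w_j}=\Delta\log\tau_j=\frac{4\tau_{j-1}\tau_{j+1}}{\tau_j^2}.
\end{equation}
We use the following classification and nondegeneracy theorem.

\begin{lemma}[\cite{JW,LWY}]\label{class}
The functions $w=w(\cdot\,;\beta,\ba)$ in \eqref{w} are exactly the solutions of \eqref{entire}. For each of them, the bounded solutions of $\Delta\phi+K(e^w\phi)=0$ form a real vector space of dimension $n(n+2)$.
\end{lemma}

The Wronskian of $z^{k_1},\dots,z^{k_j}$ is
\begin{equation}\label{vdm}
\prod_{a<b}(k_b-k_a)\;z^{k_1+\dots+k_j-j(j-1)/2}.
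\end{equation}
Hence $\deg P_I=m_j-k_I$ for $|I|=j$, with integers $k_I\ge0$. We have $k_I=0$ only for $I_j=\{n-j+1,\dots,n\}$. Exactly one $I$ has $k_I=1$, and the leading coefficient of that $P_I$ is $j$ times the one of $P_{I_j}$.

Let $P_j$ be the monic multiple of $P_{I_j}$, with zeros $z_{j,1},\dots,z_{j,m_j}$. By \eqref{vdm},
\begin{equation}\label{s}
s_j:=\sum_az_{j,a}=-j\,a_{n-j+1,n-j}.
\end{equation}
So $s_1,\dots,s_n$ are, up to constant factors, the coordinates of height one. Write
\begin{equation}\label{split}
\log\tau_j=\text{const}+\log|P_j|^2+\Lambda_j,\qquad
\Lambda_j=\log\Big(1+\sum_{I\ne I_j}X_I\Big),\quad X_I=\frac{\lambda_I|P_I|^2}{\lambda_{I_j}|P_{I_j}|^2}.
\end{equation}
Then $\Lambda_j=\beta_j|z|^{-2}+O(|z|^{-3})$, and this expansion can be differentiated. It follows that
\begin{equation}\label{asym}
e^{w_j}=4\beta_j|z|^{-4}+O(|z|^{-5}),\qquad \int e^{w_j}=4\pi m_j,\qquad\int z\,e^{w_j}=4\pi s_j,
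\end{equation}
and that
\begin{equation}\label{wint}
w=\kappa+K\Gamma e^w,\qquad\kappa_j=\log(4\beta_j).
\end{equation}
Indeed, the difference of the two sides of \eqref{wint} is harmonic and tends to zero at infinity.

Put $Z^\alpha=\partial_\alpha w$ and $Y^l=\partial w/\partial\kappa_l$. If $e_l$ is the $l$-th unit vector, then
\[
Z^\alpha=O(\jz^{-1}),\qquad Y^l=e_l+O(\jz^{-1}).
\]
The $Z^\alpha$ are linearly independent. If a variation of $\ba$ does not change $w_1$, it does not change $\tau_1$, whose leading coefficient is fixed. The Cholesky factorization of the Hermitian matrix defining $\tau_1$ then shows that the variation is zero. By Lemma \ref{class}, the $Z^\alpha$ and $Y^l$ form a basis of the bounded solutions of the linearized system.

With $w^0=w(\cdot\,;\beta,0)$, the reduced function is
\begin{equation}\label{Psi}
\Psi(\ba)=\sum_j\int_\C\cQ_j\,\big(e^{w_j}-e^{w_j^0}\big)+8\pi^2\sum_{i,j}K_{ij}\cR(s_i,s_j).
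\end{equation}
The integrands are rational and $O(\jz^{-3})$. This remains true when the real coordinates of $\ba$ vary in a small complex neighbourhood. Therefore $\Psi$ is real analytic on $\R^N$.

\subsection{Invertibility of the Linearized Operator}

We use the norms and the pairing
\[
\|\phi\|=\sup\jz^{-1/2}|\phi|,\qquad\|f\|_*=\sup\jz^{9/4}|f|,\qquad(\phi,\phi')=\sum_j\int e^{w_j}\phi_j\phi'_j .
\]
Let $\mathcal X$ be the space of measurable $\phi:\C\to\R^n$ with $\|\phi\|<\infty$. We have
\[
|\Gamma f|\le C\|f\|_*\log(1+\jz),\qquad|\nabla\Gamma f|\le C\|f\|_*.
\]
Define $L\phi=\phi-K\Gamma(e^w\phi)$.

\begin{lemma}\label{inv}
The kernel of $L$ in $\mathcal X$ is spanned by the $Z^\alpha$. The operator $L$ is an isomorphism of $\mathcal X^\perp=\{\phi:(\phi,Z^\alpha)=0\text{ for all }\alpha\}$. Its inverse is bounded uniformly for $(\beta,\ba)$ in compact sets.
\end{lemma}

\begin{proof}
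By the bounds on $\Gamma$, the operator $L$ is a compact perturbation of the identity. It is symmetric for $(\cdot,\cdot)$. Differentiating \eqref{wint} gives $LZ^\alpha=0$ and $LY^l=e_l$.

If $L\phi=0$, then $\int e^{w_l}\phi_l=(\phi,LY^l)=0$ for every $l$. Hence $\phi=K\Gamma(e^w\phi)$ tends to zero at infinity. So $\phi$ is a combination of the $Z^\alpha$ and $Y^l$, and no $Y^l$ occurs. The Fredholm alternative gives the isomorphism. The bound is uniform because $L$ and $Z^\alpha$ depend continuously on $(\beta,\ba)$.
\end{proof}

\subsection{Estimates of the Error}

We look for $\mu=b\,e^{w+\phi}$, with the same $\kappa$ in \eqref{mu} and \eqref{wint}. Then \eqref{mu} is the restriction to $D_\ve$ of the equation $\phi=K\Gamma(\mu-e^w)+Kr$ on $\C$. We write this equation as
\begin{equation}\label{phi}
L\phi=K\Gamma E+Kr,\qquad E=e^w(be^\phi-1-\phi).
\end{equation}
Pairing the right-hand side with $Z^\alpha$ gives
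\begin{equation}\label{F}
\cF_\alpha:=\int E\cdot Z^\alpha+(Kr,Z^\alpha).
\end{equation}

Let $v_j=\ve^{-1}\nabla b_j(0)$. This vector depends on $\xi$ but not on $\ve$, and it equals $\nabla f_j(0)$ when $\xi=0$. In the next two lemmas $(\beta,\ba)$ lies in a compact set, and
\begin{equation}\label{apriori}
\|\phi\|\le1,\qquad|\phi|\le\tfrac14\log\jz+C_0\ \text{ in }D_\ve .
\end{equation}

\begin{lemma}\label{err}
We have
\begin{gather}
\|e^w(b-1)\|_*\le C(\ve|v|+\ve^{7/4}),\qquad\|E-e^w(b-1)\|_*\le C(\ve+\|\phi\|)\|\phi\|,\label{e1}\\
|r(z)|\le C\ve^2|z|+C\ve|z|\,(\|E\|_*+\|\phi\|),\qquad
\|r\|\le C\ve^{3/2}+C\ve^{1/2}(\|E\|_*+\|\phi\|).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
On all of $\C$,
\begin{equation}\label{b}
|b_j|\le C,\qquad|b_j-1-\ve v_j\cdot z|\le C\ve^2|z|^2 .
\end{equation}
Thus $|b-1|\le C\ve|v||z|+C(\ve|z|)^{7/4}$, which gives the first bound. For the second, write
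\[
E-e^w(b-1)=e^w(b-1)\phi+e^wb\,(e^\phi-1-\phi).
\]
The two terms are bounded by $C\ve\jz^{-5/2}\|\phi\|$ and $C\jz^{-11/4}\|\phi\|^2$.

Next, if $f$ is supported in $D_\ve$ and $|f|\le\jz^{-7/2}$, then
\begin{equation}\label{Sf}
\Big|\int S(x,\xi+\ve z')f(z')\,dz'\Big|\le C\ve^2|z|\qquad(z\in D_\ve).
\end{equation}
This follows from the first bound in \eqref{S}, except for the part where both points lie outside $B_{r_0/2}$. That part is $O(\ve^{3/2})$ by the second bound, and it occurs only when $|z|\ge c/\ve$.

By \eqref{apriori}, $\mu\le C\jz^{-15/4}$. Also $\rho_j-4\pi m_j=\int(E_j+e^{w_j}\phi_j)$. These facts give the first bound in \eqref{e2}. The second follows because $|z|\le C/\ve$ on $D_\ve$.
\end{proof}

\begin{lemma}\label{exp}
Suppose in addition that $\|\phi\|\le C(\ve|v|+\ve^{3/2})$. Then
\begin{equation}\label{F1}
\cF_\alpha=4\pi\ve\sum_jv_j\cdot\partial_\alpha s_j+O(\ve^2).
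\end{equation}
If $\ve\to0$, $\xi\to0$ and $v=O(\ve)$, the remainder equals $\ve^2\partial_\alpha\Psi(\ba)+o(\ve^2)$.
\end{lemma}

\begin{proof}
Note that $e^{w_j}Z_j^\alpha=\partial_\alpha e^{w_j}=O(\jz^{-5})$. By \eqref{asym} and \eqref{e1},
\[
\int E\cdot Z^\alpha=4\pi\ve\sum_jv_j\cdot\partial_\alpha s_j
+\sum_j\int(b_j-1-\ve v_j\cdot z)\,\partial_\alpha e^{w_j}+O\big((\ve+\|\phi\|)\|\phi\|\big).
\]
Together with \eqref{b} and \eqref{e2}, this gives \eqref{F1}.

Under the further hypotheses, the last error above is $O(\ve^{5/2})$. So is the contribution of the second term of \eqref{r} to $\cF_\alpha$. We may assume that $(\beta,\ba)$ converges. Then, pointwise in $z$,
\[
\ve^{-2}(b_j-1-\ve v_j\cdot z)\to\cQ_j(z),\qquad
\ve^{-2}\int S(x,\xi+\ve z')\mu_j(z')\,dz'\to\cR(z,4\pi s_j).
\]
These functions are bounded by $C|z|^2$ and $C|z|$. By dominated convergence, $\ve^{-2}$ times the remainder tends to
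\[
\sum_j\int\cQ_j\,\partial_\alpha e^{w_j}+16\pi^2\sum_{i,j}K_{ij}\cR(\partial_\alpha s_i,s_j)=\partial_\alpha\Psi .\qedhere
\]
\end{proof}

\section{A Nonlinear Projected Problem}\label{s3}

In this section $\xi=0$, $\beta$ is fixed, and \eqref{grad} holds. Thus $v=0$.

\begin{proposition}\label{proj}
For $\ba$ in a compact set and $\ve$ small, there are $\phi\in\mathcal X^\perp$ and constants $c_\alpha$, depending continuously on $\ba$, such that
\[
L\phi=K\Gamma E+Kr-\sum_\alpha c_\alpha Z^\alpha,\qquad\|\phi\|\le C\ve^{3/2}.
\]
All $c_\alpha$ vanish if and only if $\cF=0$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto $\mathcal X^\perp$ along the kernel of $L$. Consider the map $\phi\mapsto L^{-1}\Pi(K\Gamma E+Kr)$ on the ball $\|\phi\|\le\ve$ of $\mathcal X^\perp$. By Lemma \ref{err}, its value at $0$ has norm $O(\ve^{3/2})$.

On this ball, $|\phi|\le C\ve^{1/2}$ in $D_\ve$ and $|be^\phi-1|\le C\ve^{1/2}\jz^{1/2}$ in $\C$. So for two elements $\phi,\phi'$,
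\[
\|E-E'\|_*\le C\ve^{1/2}\|\phi-\phi'\|,\qquad|\mu-\mu'|\le C\jz^{-7/2}\|\phi-\phi'\|.
\]
By \eqref{r} and \eqref{Sf}, the second bound gives $\|r-r'\|\le C\ve^{1/2}\|\phi-\phi'\|$. The map is therefore a contraction. Its fixed point is continuous in $\ba$ and has norm $O(\ve^{3/2})$. Pairing the equation with $Z^\alpha$ gives $\sum_{\alpha'}c_{\alpha'}(Z^{\alpha'},Z^\alpha)=\cF_\alpha$, which proves the last claim.
\end{proof}

\begin{proposition}\label{deg}
Let $\cU\subset\R^N$ be bounded and open. If $\nabla\Psi\ne0$ on $\partial\cU$ and $\deg(\nabla\Psi,\cU,0)\ne0$, then $(p,\beta)$ is realized.
\end{proposition}

\begin{proof}
By Lemma \ref{exp}, $\ve^{-2}\cF\to\nabla\Psi$ uniformly on $\overline\cU$. So for small $\ve$ there is $\ba_\ve\in\cU$ with $\cF=0$. Then \eqref{phi} holds, and $\mu=be^{w+\phi}$ gives a solution of \eqref{toda}. Since $\ba_\ve$ is bounded and $\|\phi\|\to0$, the rescaled densities converge along subsequences as required.

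To prove \eqref{rho}, pair \eqref{phi} with $Y^l$. Since $LY^l=e_l$, we get
\[
\int e^{w_l}\phi_l=\int E\cdot(Y^l-e_l)+(Kr,Y^l).
\]
By Lemma \ref{err} and \eqref{b}, the right-hand side is $O(\ve^2)$. Hence
\[
\rho_l-4\pi m_l=\int e^{w_l}(b_l-1)+O(\ve^2)
=4\beta_l\ve^2\int_{1<|z|<r_0/(2\ve)}\frac{\cQ_l(z)}{|z|^4}\,dz+O(\ve^2).
\]
The last integral is $2\pi\delta_l|\log\ve|+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main} under Assumption (i)}\label{s4}

For $\theta>0$ let $\theta\cdot\ba=(\theta^{k-l}a_{kl})$. Let $\cE$ be the linear vector field on $\R^N$ that generates these dilations. Put $[\ba]=\sum|a_{kl}|^{1/(k-l)}$.

\begin{lemma}\label{euler}
We have $\sum_{j,a}|z_{j,a}|^2\ge c[\ba]^2$ for some $c>0$. For arbitrary quadratic forms $\cQ_j$ and $\cR$, as $[\ba]\to\infty$,
\[
\cE\Psi=8\pi\sum_{j,a}\cQ_j(z_{j,a})+16\pi^2\sum_{i,j}K_{ij}\cR(s_i,s_j)+o([\ba]^2).
\]
\end{lemma}

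\begin{proof}
We have $P_I(\theta z;\theta\cdot\ba)=\theta^{m_j-k_I}P_I(z;\ba)$. So the sum $\sum|z_{j,a}|^2$ is continuous and homogeneous of degree two. If it vanishes, every $P_j$ is a monomial, and in particular $p_n=z^n$. Suppose that $p_l=z^l$ for all $l>k$. By \eqref{vdm}, the Wronskian of $p_k,z^{k+1},\dots,z^n$ is a monomial only if $p_k=z^k$. By induction $\ba=0$. This proves the first claim.

Fix $j$, use the notation \eqref{split}, and put
\[
X=\sum_{I\ne I_j}X_I,\qquad\chi_j=\frac{\sum_Ik_IX_I}{1+X}.
\]
Homogeneity gives $\cE\log\tau_j=2m_j-z\cdot\nabla\log\tau_j-2\chi_j$. Hence, as distributions,
\[
\cE e^{w_j}=-\Delta\big(z\cdot\nabla\log|P_j|^2\big)-\Delta\big(z\cdot\nabla\Lambda_j+2\chi_j\big).
\]
The first term equals $-\operatorname{div}(z\,\Delta\log|P_j|^2)$. Its pairing with $\cQ_j$ is $8\pi\sum_a\cQ_j(z_{j,a})$.

In the second term, $z\cdot\nabla\Lambda_j+2\chi_j$ is locally integrable. It is $O(|z|^{-3})$, with gradient $O(|z|^{-4})$, because the terms of order $|z|^{-2}$ cancel. By the divergence theorem, its integral is $2\pi\beta_j-2\int(\Lambda_j-\chi_j)$. Since $\Delta\cQ_j=4\delta_j$, we obtain
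\[
\int\cQ_j\,\cE e^{w_j}=8\pi\sum_a\cQ_j(z_{j,a})+8\delta_j\Big(\int(\Lambda_j-\chi_j)-\pi\beta_j\Big).
\]

It remains to show that the last integral is $o([\ba]^2)$. Write $\ba=\theta\cdot\ba'$ with $[\ba']=1$, and $z=\theta z'$. Then $X_I(z;\ba)=\theta^{-2k_I}X_I(z';\ba')$. The zeros $z'_{j,a}$ belonging to $\ba'$ lie in a fixed disc $B_{C_1}$. For $|z'|\ge2C_1$ and $\theta$ large,
\[
|\Lambda_j-\chi_j|\le CX^2+C\sum_{k_I\ge2}X_I\le C\theta^{-4}|z'|^{-4}.
\]
For $|z'|\le2C_1$ we have $0\le\chi_j\le m_j\Lambda_j$ and
\[
\Lambda_j\le\sum_a\log\big(1+C\theta^{-2/m_j}|z'-z'_{j,a}|^{-2}\big).
\]
So the integral in $z'$ tends to zero uniformly in $\ba'$, and the integral in $z$ is $o(\theta^2)$. Finally, $\cE s_j=s_j$ gives the term containing $\cR$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} under Assumption (i):}
We have
\[
\Big|\sum_{i,j}K_{ij}\cR(s_i,s_j)\Big|\le4\|\cR\|\sum_j|s_j|^2\le4\|\cR\|\sum_{j,a}m_j|z_{j,a}|^2 .
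\]
By Lemma \ref{euler}, $\cE\Psi$ has the sign of the $\delta_j$ outside a compact set. On the boundary of a large ball, $\nabla\Psi$ is therefore linearly homotopic to $\cE$ or $-\cE$ through nonvanishing fields. Both have degree one, since $\cE$ has positive eigenvalues and $N$ is even. Proposition \ref{deg} applies. \qed

\section{Proof of Theorem \ref{main} under Assumption (ii)}\label{s5}

The reduced function for the coefficients $h^t_j$ is $\Psi_t=\Psi+tW$, where
\[
W(\ba)=\sum_j\int|z|^2\big(e^{w_j}-e^{w_j^0}\big).
\]
Apply Lemma \ref{euler} with $\cQ_j=|z|^2$ and $\cR=0$. It gives $\cE W\ge c[\ba]^2$ for large $\ba$. Hence $W\to+\infty$ at infinity.

\begin{lemma}\label{sard}
For all $t\in\R$ outside a countable set, $W$ takes only countably many values on the critical set of $\Psi_t$.
\end{lemma}

\begin{proof}
A real analytic set is a countable union of connected analytic submanifolds \cite{BM}. Apply this to $\{(t,\ba):\nabla\Psi_t(\ba)=0\}$, and let $\Sigma$ be one of the submanifolds. On $\Sigma$ we have $d(\Psi+tW)=W\,dt$. Therefore $dW\wedge dt=0$ on $\Sigma$.

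The analytic function $t|_\Sigma$ has countably many critical values, by the same decomposition applied to its critical set. Discard these values for every $\Sigma$. For any remaining $t$, the fibre of $\Sigma$ over $t$ is a manifold along which $dW$ is a multiple of $dt$. So $W$ is constant on each of its countably many components.
\end{proof}

Let $\sigma\ba=((-1)^{k-l}a_{kl})$. Then $w(z;\beta,\sigma\ba)=w(-z;\beta,\ba)$, so $\Psi$ and $W$ are invariant under $\sigma$. Let $V$ be the fixed subspace of $\sigma$. On $V$ all $s_j$ vanish.

\begin{lemma}\label{parity}
Let $t$ be as in Lemma \ref{sard}. Suppose that for all $c$ in some open interval, the degree of $\nabla(\Psi_t|_V)$ on $V\cap\{W<c\}$ is defined and odd. Then $(p,\beta)$ is realized for the coefficients $h_j^t$.
\end{lemma}

\begin{proof}
Choose $c$ in the interval so that $\Psi_t$ has no critical point on $\{W=c\}$. The set $\cU=\{W<c\}$ is bounded and invariant under $\sigma$, and $\nabla\Psi_t$ commutes with $\sigma$. The equivariant form of Borsuk's theorem (see \cite{IV}) gives
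\[
\deg(\nabla\Psi_t,\cU,0)\equiv\deg\big(\nabla(\Psi_t|_V),\cU\cap V,0\big)\pmod2 .
\]
To recall the reason, approximate the field by an equivariant one with nondegenerate zeros. This is done first on $V$, then in the normal direction along $V$, and then off $V$, where $\sigma$ acts freely. The zeros off $V$ come in pairs.

So the degree on $\cU$ is odd, and Proposition \ref{deg} applies.
\end{proof}

\begin{lemma}\label{tele}
If $\ba\in V$, then $\sum_{j,a}z_{j,a}^2=0$.
\end{lemma}

\begin{proof}
Put $A_j=\frac{j(j+1)}2a_{n-j+1,n-j-1}$ for $1\le j\le n-1$, and $A_0=A_n=0$. The coordinates of height one vanish. So the coefficient of $z^{m_j-2}$ in $P_j$ comes from lowering one exponent in $I_j$ by two. Only the two smallest exponents contribute, and \eqref{vdm} gives the value $A_j-A_{j-1}$. Hence $\sum_az_{j,a}^2=-2(A_j-A_{j-1})$, and the sum over $j$ is zero.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} under Assumption (ii):}
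Choose $t_0$ so that $|\gamma_j-\gamma|<|\delta_j|-t_0$ for all $j$, and let $|t|<t_0$. By Lemmas \ref{euler} and \ref{tele}, on $V$ we have
\[
\cE\Psi_t=8\pi\sum_{j,a}\Big(\re\big((\gamma_j-\gamma)z_{j,a}^2\big)+(\delta_j+t)|z_{j,a}|^2\Big)+o([\ba]^2).
\]
This has a fixed sign outside a compact subset of $V$. The field $\cE$ is tangent to $V$. As in Section \ref{s4}, the critical set of $\Psi_t|_V$ is compact, and the degree on any bounded open set containing it is one. So Lemma \ref{parity} applies, with $c$ large, for every $t$ allowed by Lemma \ref{sard}. \qed

\section{Proof of Theorem \ref{main} under Assumption (iii)}\label{s6}

Let $n=2$, and put $q_j=s_j/2$. Then $P_j=(z-q_j)^2-d_j$, where
\[
d_1=q_1^2-a_{20},\qquad d_1+d_2=(q_1-q_2)^2 .
\]
Up to a constant factor, \eqref{w} reads
\[
\tau_j=|(z-q_j)^2-d_j|^2+\beta_j|z-q_{3-j}|^2+\tfrac14\beta_1\beta_2,\qquad j=1,2.
\]
Let $\zeta_0,\zeta_1,\zeta_2$ be independent standard complex Gaussian variables. Define
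\[
\eta_j=\sqrt{\beta_j}\,\frac{\zeta_1}{\zeta_2},\qquad\eta_0=\frac{\sqrt{\beta_1\beta_2}}2\,\frac{\zeta_0}{\zeta_2},\qquad
\Theta_j=\frac{\eta_j^2}4+\eta_j(q_{3-j}-q_j)-\eta_0,
\]
and
\[
N_j(d)=\mathbb E\big(|d+\Theta_j|-|\Theta_j|\big),\qquad d\in\C.
\]
The variable $\Theta_j$ has a positive density on $\C$. So $N_j$ is strictly convex and of class $C^1$, and
\begin{equation}\label{N}
\nabla N_j(d)=\mathbb E\,\frac{d+\Theta_j}{|d+\Theta_j|},\qquad|\nabla N_j(d)|<1 .
\end{equation}

\begin{lemma}\label{gauss}
For fixed $q_1,q_2$,
\[
\Psi=\text{\rm const}+8\pi\Big(\re(\gamma_1d_1+\gamma_2d_2)+\delta_1N_1(d_1)+\delta_2N_2(d_2)\Big).
\]
\end{lemma}

\begin{proof}
We use the standard formula for the mean distribution of zeros of a Gaussian polynomial \cite{EK}. Unitary invariance of the Gaussian law gives
\[
\log\tau_j=\text{const}+\mathbb E\log\big|(z-q_j)^2-d_j+\eta_j(z-q_{3-j})+\eta_0\big|^2 .
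\]
The zeros of this random polynomial are $z_\pm=q_j-\eta_j/2\pm\sqrt{d_j+\Theta_j}$. Hence
\[
\int f\,e^{w_j}=4\pi\,\mathbb E\big(f(z_+)+f(z_-)\big)\qquad\text{for }f\in C_c^\infty(\C).
\]
The function $\omega\mapsto f(z_0+\sqrt\omega)+f(z_0-\sqrt\omega)$ is Lipschitz with constant $\sup|D^2f|$, for every $z_0$.

Take $f=\cQ_j(z)\varphi(z/\ell)$, where $\varphi$ is a cut-off equal to one near $0$. Then $D^2f$ is bounded uniformly in $\ell$. Subtract the identities for two values of $d_j$ and let $\ell\to\infty$. Dominated convergence applies on both sides. The lemma follows from
\[
\cQ_j(z_+)+\cQ_j(z_-)=2\cQ_j(q_j-\eta_j/2)+2\re\big(\gamma_j(d_j+\Theta_j)\big)+2\delta_j|d_j+\Theta_j|.\qedhere
\]
\end{proof}

At fixed $q_1,q_2$, the gradient of $\Psi$ with respect to $d_1$ is therefore
\begin{equation}\label{dgrad}
8\pi\Big(\overline{\gamma_1-\gamma_2}+\delta_1\nabla N_1(d_1)-\delta_2\nabla N_2(d_2)\Big).
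\end{equation}

\noindent{\bf Proof of Theorem \ref{main} under Assumption (iii):}
By symmetry we may suppose that $|\gamma_1-\gamma_2|<|\delta_1|$. The space $V$ is given by $q_1=q_2=0$ and $d_1=-d_2=d$. On $V$ the laws of the $\Theta_j$ are rotation invariant. So $W=8\pi(N_1(d)+N_2(-d))$ is radial and strictly convex, hence strictly increasing in $|d|$.

Choose the scaling parameters $\beta=(\theta^{-3},\theta)$ and let $\theta\to\infty$. Almost surely, $\Theta_1\to0$ and $\Theta_2/\theta\to\zeta_1^2/(4\zeta_2^2)$. By \eqref{N}, uniformly for $1\le|d|\le2$,
\[
\nabla N_1(d)\to d/|d|,\qquad\nabla N_2(-d)\to0 .
\]
Thus \eqref{dgrad} tends to $8\pi(\overline{\gamma_1-\gamma_2}+\delta_1d/|d|)$. This field has no zero, and its winding number on each circle is one.

Fix $\theta$ large. For small $|t|$, the field $\nabla(\Psi_t|_V)$ has degree one on every disc $|d|<r$ with $1<r<2$. These discs are sublevel sets of $W|_V$, so Lemma \ref{parity} applies. \qed

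\section{Proof of Theorem \ref{nec}}\label{s7}

We first show, for every $n$, that the reduction captures all fully bubbling sequences.

\begin{proposition}\label{conv}
Suppose that \eqref{full} holds with profile $w(\cdot\,;\beta,\ba)$. Then \eqref{grad} holds, and $\partial_\alpha\Psi(\ba)=0$ for all coordinates of height at least two.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{s2} with $\xi=\xi_k$ and $\ve=\ve_k$.

\emph{Step 1. For large $k$,}
\begin{equation}\label{decay}
\big|\log\mu_i^k+4\log\jz\big|\le\tfrac18\log\jz+C\quad\text{in }D_\ve .
\end{equation}
Work on $M$ with the metric $\ve^{-2}g$. Let $\operatorname{d}$ be its distance, let $\varrho(y)=\operatorname{d}(y,\xi)$, and put $\tilde\nu=\ve^2\nu^k$. Since $G=-\frac1{2\pi}\log\operatorname{dist}_g+O(1)$, equation \eqref{green} gives
\[
\log\tilde\nu_i(y)=\frac1{2\pi}\sum_jK_{ij}\int\log\frac{\varrho(y')}{\operatorname{d}(y,y')}\,\tilde\nu_j(y')\,dy'+O(1).
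\]
Let $\eta>0$. By \eqref{full} there is $\ell\ge1$ with the following property for large $k$. The mass of each $\tilde\nu_j$ in $\{\varrho\le\ell\}$ is within $\eta$ of $4\pi m_j$, and its mass outside is at most $\eta$.

Let $\varrho(y)\ge2\ell+2$. The region $\{\varrho\le\ell\}$ contributes $-(4+O(\eta))\log\varrho(y)+O_\ell(1)$. Outside that region, the triangle inequality bounds the absolute value of the logarithm by $\log(1+\varrho(y))+\log^+(1/\operatorname{d}(y,y'))$. Hence
\[
|\log\tilde\nu_i+4\log\varrho|\le C\eta\log\varrho+C_\ell+CH,\qquad
H(y)=\sum_j\int\log^+\frac1{\operatorname{d}(y,y')}\,\tilde\nu_j(y')\,dy',
\]
with $C$ independent of $\eta$.

For small $\eta$, Jensen's inequality shows that $e^{2CH}$ has bounded integral over the unit balls centred in $\{\varrho\ge2\ell+3\}$, as in \cite{BrM}. So $\tilde\nu$ is bounded in $L^2$ on these balls, and $H$ is bounded at their centres. On the rest of $M$ we use \eqref{full}. Since $1+\varrho$ is comparable to $\jz$, this proves \eqref{decay}.

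\emph{Step 2. Choice of the parameters.}
By \eqref{full} and \eqref{decay}, $\|\mu^k-e^w\|_*\to0$. By \eqref{r} and \eqref{Sf}, $\|r^k\|\to0$. Evaluating \eqref{mu} at $z=0$ shows that its constants satisfy $\kappa_j^k\to\log(4\beta_j)$. Define $\beta^k$ by $4\beta^k_j=e^{\kappa_j^k}$. For $\ba'$ near $\ba$, put
\[
\phi^k(\ba')=\kappa^k+K\Gamma\mu^k+Kr^k-w(\cdot\,;\beta^k,\ba').
\]
This converges in $\mathcal X$ to $w(\cdot\,;\beta,\ba)-w(\cdot\,;\beta,\ba')$, locally uniformly in $\ba'$. The pairings of the limit with the $Z^\alpha$ have a nondegenerate zero at $\ba'=\ba$. By degree theory there are $\ba^k\to\ba$ such that $\phi=\phi^k(\ba^k)$ lies in the space $\mathcal X^\perp$ belonging to $(\beta^k,\ba^k)$. This $\phi$ solves \eqref{phi} and $\|\phi\|\to0$. It satisfies \eqref{apriori} by \eqref{decay}.

\emph{Step 3. Conclusion.}
Lemmas \ref{inv} and \ref{err} give
\[
\|\phi\|\le C(\ve|v|+\ve^{3/2})+C(\ve^{1/2}+\|\phi\|)\|\phi\|.
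\]
So $\|\phi\|\le C(\ve|v|+\ve^{3/2})$. Since \eqref{phi} holds exactly, $\cF=0$. Apply \eqref{F1} to the coordinates of height one. By \eqref{s} we get $v=O(\ve)$. As $v_j\to\nabla f_j(0)$, this proves \eqref{grad}.

The second part of Lemma \ref{exp} now applies. For a coordinate of height at least two, $\partial_\alpha s_j=0$ for all $j$. Dividing $\cF_\alpha=0$ by $\ve^2$ and passing to the limit gives $\partial_\alpha\Psi(\ba)=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{nec}:}
For $n=2$ the only coordinate of height two is $a_{20}$. By Proposition \ref{conv}, \eqref{grad} holds and \eqref{dgrad} vanishes at the limiting profile. By \eqref{N},
\[
|\gamma_1-\gamma_2|\le|\delta_1||\nabla N_1(d_1)|+|\delta_2||\nabla N_2(d_2)|<|\delta_1|+|\delta_2| .
\]
\qed

\medskip
Corollary \ref{cor} follows from Theorem \ref{nec}, together with Theorem \ref{main}(b) when $\delta_1\delta_2>0$ and Theorem \ref{main}(c) when $\delta_1\delta_2=0$.

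\end{document}
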